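\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{aspt}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Nonlinear stability and divergence of outlier-robust Kalman filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Outlier-robust Kalman filters give less weight to an observation when it disagrees with the forecast. The same mechanism can make a filter ignore the data it needs to correct a large error, and it has been unclear which of these filters retain the stability of the Kalman filter. We answer this question for detectable linear systems with nondegenerate Gaussian system noise and sub-Gaussian observation noise. When the signal is unstable and the weight $w(s)$ is a nonincreasing function of the squared innovation, the deciding quantity is $\kappa=\lim_{s\to\infty}s\,w(s)$: all moments of the error are bounded uniformly in time if and only if $\kappa=\infty$. For Student-$t$ weights we bound the critical moment from both sides, identify it exactly in a basic case, and prove geometric ergodicity under a nonresonance condition. Correntropy and threshold weights diverge almost surely. The three-sigma gate has unbounded mean-square error even for a constant velocity target. In contrast, Student-$t$ weights applied to the standardized innovation give exponential error tails for every detectable system.
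\end{abstract}

\section{Introduction}

Sensors occasionally return gross errors, so a Kalman filter is rarely used without some protection against them. The usual device in tracking is the validation gate, which discards an observation if its innovation exceeds a few predicted standard deviations \cite{BF88}. Starting with \cite{MM77}, many smoother alternatives have been built from Huber losses, Student-$t$ likelihoods \cite{ANN12} and correntropy \cite{CLZP17,Kul17}. In their simplest form, these methods multiply the observation precision by a weight that decreases with the innovation. This form is known as the weighted observation likelihood filter \cite{DM24}.

The long-time behavior of such filters is poorly understood. The Kalman filter has bounded error for every detectable system, however unstable the signal. Once weights are introduced, a large error produces a large innovation, the observation is discounted, and the error can grow further. We call this feedback \emph{lock-out}. The guarantee of \cite{DM24} bounds the influence of one observation and does not address lock-out. Recently, Reimann and Reich \cite{RR26} bounded the covariance of a robust filter on the assumption that its innovations have bounded second moments. They verify this assumption for contracting dynamics, and leave the error dynamics open.

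Here we determine when lock-out destroys stability. For weights $w(|\eps|^2)$ depending on the innovation $\eps$, the answer is governed by $\kappa=\lim s\,w(s)$. Huber weights have $\kappa=\infty$ and are always stable. Student-$t$ weights have $0<\kappa<\infty$, and on an unstable signal only finitely many error moments stay bounded. If the noise is Gaussian and there is a single nonstable eigenvalue, of modulus $\rho\in(1,\sqrt e\,]$, the critical moment is exactly $\kappa/(2\log\rho)$. Rapidly decaying weights diverge almost surely. We also show that heavy-tailed weights of the \emph{standardized} innovation are stable for every detectable system. For time-invariant models with sub-Gaussian noise, this supplies the bound that is assumed in \cite{RR26}.

The proofs use an energy balance for the error, measured in the norm given by the filter's own covariance. A discounted observation still dissipates about $\kappa$ units of this energy. A lock-out of length $n$ must therefore be started by a noise fluctuation of probability about $e^{-\kappa n/2}$, and it amplifies the error by about $\rho^n$. The main difficulty is that the noise also injects energy at every step, possibly much more than $\kappa$. We show that during a lock-out this input is sublinear in time.

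There is some earlier work on stability. Error bounds under additional sufficient conditions are given in \cite{FHW21} for a filter with saturated innovations, and in \cite{TKY25} for a correntropy-based extended filter. Critical moments also arise when observations are lost at random \cite{SSF04,PS11}, but there the losses are independent of the error. The least squares description of the filter \cite{Jaz70} and the use of the normalized error as a Lyapunov function \cite{RGYU99} are classical, and our ergodicity argument follows the scheme of \cite{HMS11}.

The article is organized as follows. Section \ref{s:filters} defines the filters and states the classification. Section \ref{s:energy} derives the energy principles. Sections \ref{s:stab} and \ref{s:ergo} prove time-uniform bounds and geometric ergodicity, and Section \ref{s:div} proves the divergence results. Section \ref{s:conc} discusses the consequences. Three elementary lemmas are collected in the Appendix.

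\section{Robust Kalman filters}\label{s:filters}

\subsection{Model setup}

The signal $U_n\in\R^d$ and the observations $Z_n\in\R^q$ are given by
\begin{equation}
U_{n+1}=AU_n+\zeta_n,\qquad Z_n=HU_n+\xi_n,\qquad n\ge0 .
\end{equation}
The filter is tuned to nonsingular covariances for the two noises. After linear changes of coordinates, both are the identity. Let $E^u$ be the sum of the generalized eigenspaces of $A$ with $|\lambda|\ge1$, and let $\Pi$ be the spectral projection onto the remaining, stable, subspace. The following assumption is in force throughout.

\begin{aspt}\label{a:model}
The pair $(A,H)$ is detectable, that is, $H$ annihilates no eigenvector of $A$ with $|\lambda|\ge1$. The variables $U_0\sim N(m_0,P_0)$, $\zeta_n\sim N(0,I)$ and $\xi_n$ are independent, and $P_0\succeq I$. The $\xi_n$ have a common density, and there is $\sigma\ge1$ such that $\E e^{\theta|\xi_n|^2}<\infty$ for all $\theta<1/(2\sigma^2)$.
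\end{aspt}

Correctly specified Gaussian noise has $\sigma=1$. Larger $\sigma$ covers the contaminated normal model of outliers. We write $\lambda_1,\dots,\lambda_d$ for the eigenvalues of $A$ and set
\[
\rho=\max_i|\lambda_i|,\qquad \Lambda=\prod_i\max\{1,|\lambda_i|\}.
\]
We call $A$ \emph{aperiodic} if no ratio of two distinct eigenvalues of modulus at least one is a root of unity. This is the usual condition for subsampling to preserve observability \cite{KHN63,PS11}. It holds for almost every $A$, and for all chains of integrators.

\subsection{Weighted filters}

Let $m_n$ and $P_n$ be the forecast mean and covariance, and let $\eps_n=Z_n-Hm_n$ be the innovation. Given a weight $\omega_n\in[0,1]$ computed from $Z_0,\dots,Z_n$, the filter is
\begin{equation}\label{e:filter}
\begin{gathered}
K_n=\omega_nP_nH^T(I+\omega_nHP_nH^T)^{-1},\qquad m_n^+=m_n+K_n\eps_n,\qquad P_n^+=(I-K_nH)P_n,\\
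m_{n+1}=Am_n^+,\qquad P_{n+1}=AP_n^+A^T+I .
\end{gathered}
\end{equation}
Equivalently, $(P_n^+)^{-1}=P_n^{-1}+\omega_nH^TH$ and $K_n=\omega_nP_n^+H^T$. The errors are $e_n=U_n-m_n$ and $e_n^+=U_n-m_n^+$.

We say that the weights are \emph{raw} if $\omega_n=w(|\eps_n|^2)$, and \emph{standardized} if $\omega_n=w(s_n)$, where
\[
s_n=\eps_n^T(I+HP_nH^T)^{-1}\eps_n .
\]
Table \ref{t:w} lists common choices of $w$. The raw Student-$t$ and threshold weights are the Mahalanobis variants of \cite{DM24}, and the raw correntropy weight is used in \cite{Kul17}. The validation gate of width $\gamma$ is the standardized weight $\omega_n=\one\{s_n\le\gamma^2\}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Weight & $w(s)$ & $\kappa=\lim s\,w(s)$\\ \hline
Huber & $\min\{1,c/\sqrt s\}$ & $\infty$\\
Student-$t$ (inverse multiquadric) & $(1+s/c)^{-1}$ & $c$\\
Geman--McClure & $(1+s/c)^{-2}$ & $0$\\
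Correntropy & $e^{-s/c}$ & $0$\\
Threshold & $\one\{s\le c\}$ & $0$\\ \hline
\end{tabular}
\caption{Common weight functions.}\label{t:w}
\end{table}

\subsection{The critical moment}

Define $p_*=\sup\{p>0:\sup_n\E|e_n|^p<\infty\}$, with $\sup\emptyset=0$, and let
\[
\varphi(\Lambda)=\frac1{2\log\Lambda}\quad\text{if }\Lambda^2\le e,\qquad
\varphi(\Lambda)=\frac e{\Lambda^2}\quad\text{if }\Lambda^2\ge e .
\]
In particular $\varphi(1)=\infty$.

\begin{thm}\label{t:main}
Consider raw weights with $w$ nonincreasing, and suppose that the limit $\kappa=\lim_{s\to\infty}s\,w(s)\in[0,\infty]$ exists.
\begin{enumerate}[(i)]
\item If $\kappa=\infty$ then $p_*=\infty$. If $\kappa<\infty$ and $\rho>1$ then $p_*<\infty$.
\item If $A$ is aperiodic and $\rho>1$, then
\[
\frac{\kappa\,\varphi(\Lambda)}{\sigma^2}\le p_*\le\frac{\kappa}{2\log\rho}.
\]
The two bounds coincide when $\sigma=1$ and $\Lambda=\rho\le\sqrt e$.
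\item If $A$ is aperiodic, $\rho\le1$ and $\kappa>0$, then $p_*=\infty$.
\end{enumerate}
\end{thm}

The theorem is deduced from Theorems \ref{t:raw} and \ref{t:blow} in Section \ref{s:crit}.

\section{Energy principles}\label{s:energy}

The estimates in this section hold pathwise, with the weights frozen at their realized values. Write $|x|_P^2=x^TP^{-1}x$ and set
\begin{gather*}
u_n=|e_n|_{P_n}^2,\qquad u_n^+=|e_n^+|^2_{P_n^+},\qquad N_n=|\xi_n|^2+|\zeta_n|^2,\\
D_n=\omega_n\eps_n^T(I+\omega_nHP_nH^T)^{-1}\eps_n,\qquad G_n=\log\det(I+\omega_nHP_nH^T).
\end{gather*}
We regard $u_n$ as the energy, $D_n$ as its dissipation, and $G_n$ as the information gained. Since $I\preceq P_{n+1}\preceq AP_nA^T+I$, the pair $(e_n,P_n)$ stays in the set
\[
\CX=\Big\{(e,P):\ P\succeq I,\quad \Pi P\Pi^T\preceq R\sum_{k\ge0}A^k\Pi\Pi^T(A^k)^T\Big\},
\]
which is invariant for any fixed $R\ge\|P_0\|$. On $\CX$ we have $\|P\|\le\det P$ and $|\Pi x|^2\le C|x|_P^2$. Constants $C,c>0$ may change from line to line. They may depend on $R$, but not on $n$ or on the state in $\CX$.

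\subsection{The balance law}

For $i<j$ and a path $x=(x_i,\dots,x_j)$, define
\[
J(x)=|x_i-m_i|_{P_i}^2+\sum_{n=i}^{j-1}\big(\omega_n|Z_n-Hx_n|^2+|x_{n+1}-Ax_n|^2\big).
\]
Unlabelled sums in this section run over $i\le n<j$.

\begin{lem}\label{l:J}
For every $y\in\R^d$,
\[
\min\{J(x):x_j=y\}=|y-m_j|^2_{P_j}+\sum D_n .
\]
If $M$ is the matrix of the quadratic part of $J$ in the variables $x_i,\dots,x_{j-1}$, then
\[
\log\det M=\log\det P_j-\log\det P_i+\sum G_n .
\]
\end{lem}

\begin{proof}
Completing squares gives
\begin{gather}
|x-m_n|_{P_n}^2+\omega_n|Z_n-Hx|^2=|x-m_n^+|^2_{P_n^+}+D_n,\label{e:sq1}\\
\min_x\big\{|x-m_n^+|_{P_n^+}^2+|y-Ax|^2\big\}=|y-m_{n+1}|^2_{P_{n+1}} .\label{e:sq2}
\end{gather}
Use these to eliminate $x_i,\dots,x_{j-1}$ in turn. The pivot for $x_n$ is $(P_n^+)^{-1}+A^TA$, and its determinant is $\det P_{n+1}/\det P_n^+=e^{G_n}\det P_{n+1}/\det P_n$.
\end{proof}

Insert the true path into $J$, and use $M\preceq I+H^TH+A^TA$ when $j=i+1$. This yields
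\begin{equation}\label{e:bal}
u_{n+1}+D_n\le u_n+N_n,\qquad \log\det P_{n+1}+G_n\le\log\det P_n+C .
\end{equation}
Next take $x=U_n$ in \eqref{e:sq1}, and $y=U_{n+1}$, $x=U_n-te_n^+$ in \eqref{e:sq2}. By Young's inequality, for all $t\in[0,1]$ and $\tau>0$,
\begin{equation}\label{e:shift}
u_n^++D_n\le u_n+|\xi_n|^2,\qquad
u_{n+1}\le(1-t)u_n^++(1+\tau)|\zeta_n|^2+C_\tau t^2|e_n^+|^2 .
\end{equation}

\subsection{Stretches of small and large weights}

Over a stretch of small weights, only $d$ degrees of freedom of the noise matter, whatever the length of the stretch. Let $\Gamma_m=\sum_{k=0}^mA^k(A^k)^T$.

\begin{lem}\label{l:quiet}
For each $m\ge1$ there are a constant $c_m$ and a deterministic orthogonal projection $O_m$ of rank $d$ on $\R^{dm}$ with the following property. If $j-i=m$ and $\omega_n\le\eta$ for $i\le n<j$, then
\begin{gather*}
u_j+\sum D_n\le u_i+|O_m(\zeta_i,\dots,\zeta_{j-1})|^2+\eta c_m\sum N_n,\\
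\log\det P_j+\sum G_n\le\log\det P_i+\log\det\Gamma_m+\eta c_m .
\end{gather*}
\end{lem}

\begin{proof}
The map $(\zeta_i,\dots,\zeta_{j-1})\mapsto\sum A^{j-1-n}\zeta_n$ is onto $\R^d$. Let $O_m$ project onto the orthogonal complement of its kernel. The path $x$ that starts at $U_i$ and is driven by the projected noise ends at $U_j$. At intermediate times $|x_n-U_n|^2$ is at most a constant, depending on $m$, times $\sum|\zeta_n|^2$. Inserting this path into Lemma \ref{l:J} gives the first bound.

For the second, let $M_0$ be the matrix $M$ for $P_i=I$ and zero weights. Lemma \ref{l:J} gives $\det M_0=\det\Gamma_m$. Since $M\preceq M_0+\eta\|H\|^2I$, we have $\log\det M\le\log\det M_0+\eta\|H\|^2\operatorname{tr}M_0^{-1}$.
\end{proof}

Call $S\subset\{0,\dots,T-1\}$ \emph{detecting} if $x=0$ is the only $x\in E^u$ with $HA^kx=0$ for all $k\in S$. The set $\{0,\dots,d-1\}$ is detecting by Assumption \ref{a:model}. Let $\nu(T)$ be the largest size of a nondetecting subset of $\{0,\dots,T-1\}$, or zero if there is none. For aperiodic $A$, Lemma \ref{l:aper} shows that $\nu(T)=o(T)$.

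\begin{lem}\label{l:detect}
Let $j=i+T$ and $\eta\in(0,1]$. If $\omega_{i+k}\ge\eta$ for all $k$ in a detecting set $S\subset\{0,\dots,T-1\}$, then
\[
\|P_j\|\le C_T/\eta,\qquad |e_{j-1}^+|^2\le C_T\Big(u_i+\sum N_n+\eta^{-1}\sum D_n\Big).
\]
\end{lem}

\begin{proof}
The quadratic form
\[
Q(y)=|\Pi y_i|^2+\sum_{k\in S}|Hy_{i+k}|^2+\sum|y_{n+1}-Ay_n|^2
\]
vanishes only on trajectories in $E^u$ that are invisible on $S$. It is therefore positive definite, uniformly over the finitely many $S$. Apply Lemma \ref{l:J} with the same weights, but with zero data and $m_i=0$. Then $J\ge c\eta Q$, so $|y|^2_{P_j}\ge\eta|y|^2/C_T$. This is the first claim.

For the actual data, the global minimizer $\hat x$ of $J$ has $J(\hat x)=\sum D_n$ and $\hat x_{j-1}=m^+_{j-1}$. The triangle inequality gives $Q(U-\hat x)\le C(u_i+\sum N_n+\eta^{-1}\sum D_n)$, and the second claim follows.
\end{proof}

\section{Time-uniform bounds}\label{s:stab}

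For $\alpha>0$ and $0<\theta<1/(2\sigma^2)$, define
\[
F_n=u_n+\alpha\log\det P_n,\qquad \CE_n=\CE(e_n,P_n)=e^{\theta F_n}.
\]
The function $\CE\ge1$ has compact sublevel sets in $\CX$. We write $\E_n$ for expectation given $U_0$ and the noise before time $n$. Both theorems below require only a lower bound on the weights.

\begin{thm}\label{t:raw}
Suppose that $\omega_n\ge\min\{\eta_0,\kappa/|\eps_n|^2\}$ for constants $\eta_0\in(0,1]$ and $\kappa\in(0,\infty)$. Assume that either
\begin{enumerate}[(a)]
\item $\kappa\ge\kappa_0$, where $\kappa_0$ depends only on the model, $\alpha$ and $\theta$; or
\item $A$ is aperiodic and $\alpha<\kappa\varphi(\Lambda)$.
\end{enumerate}
Then there are $T$ and $C$ such that
\begin{equation}\label{e:drift}
\E_n\CE_{n+T}\le\tfrac12\CE_n+C .
\end{equation}
In particular, $\sup_n\E|e_n|^p<\infty$ for $p\le2\theta\alpha$.
\end{thm}

\begin{thm}\label{t:std}
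Suppose that $\omega_n\ge c_0/(1+s_n)$ for some $c_0\in(0,1]$. Then there is $\delta>0$ such that
\[
\sup_n\E\exp\big(\delta|e_n|+\delta\|P_n\|\big)<\infty .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:raw}]
We prove \eqref{e:drift} at time $n=0$, for an arbitrary state in $\CX$. Fix $\theta'\in(\theta,1/(2\sigma^2))$, and put $b=\E e^{\theta'N_0}$ and $\CN=\sum_{n<T}N_n$. By \eqref{e:bal},
\begin{equation}\label{e:F}
F_{n+1}\le F_n+N_n+\alpha C-(D_n+\alpha G_n).
\end{equation}

Let $\eta\le\eta_0$, and call the time $n$ \emph{quiet} if $\omega_n<\eta$. At a quiet time $\omega_n|\eps_n|^2\ge\kappa$. The largest eigenvalue of $I+\omega_nHP_nH^T$ is at most its determinant, so $D_n\ge\kappa e^{-G_n}$. Hence
\begin{equation}\label{e:gain}
D_n+\alpha G_n\ge\min_{g\ge0}(\kappa e^{-g}+\alpha g)=\alpha\psi(\kappa/\alpha),
\end{equation}
where $\psi(x)=x$ for $x\le1$ and $\psi(x)=1+\log x$ for $x\ge1$.

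Let $S$ be the random set of times in $\{0,\dots,T-1\}$ that are not quiet, and let $B$ be the event that $S$ is detecting. We first choose $T$ and $\eta$ so that
\begin{equation}\label{e:Bc}
\E_0\one_{B^c}\CE_T\le\tfrac14\CE_0 .
\end{equation}
In case (a), take $T=d$ and $\eta=\eta_0$. On $B^c$ at least one time is quiet. By \eqref{e:F} and \eqref{e:gain}, the left side of \eqref{e:Bc} is at most $\CE_0\,b^d\exp(\theta\alpha(Cd-\psi(\kappa/\alpha)))$, which is small enough when $\kappa$ is large.

In case (b), the condition on $\alpha$ says exactly that $2\gamma:=\psi(\kappa/\alpha)-2\log\Lambda>0$. Lemma \ref{l:gamma} gives $\log\det\Gamma_m\le(2\log\Lambda+\gamma)m+C_\gamma$. The quiet times form at most $|S|+1$ maximal stretches. Apply Lemma \ref{l:quiet} and \eqref{e:gain} on each stretch, and apply \eqref{e:F} at each time in $S$. Summing, we obtain
\[
F_T\le F_0-\alpha\gamma T+C_1(|S|+1)+Y_S+\eta c_T'(\alpha T+\CN).
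\]
Here $c'_T=\max_{m\le T}c_m$, the constant $C_1$ is independent of $T$ and $\eta$, and $Y_S$ is $\sum_{n\in S}N_n$ plus the terms $|O_m(\cdots)|^2$ of the stretches.

For a deterministic set $S$, the summands of $Y_S$ are independent, and those coming from stretches have the law of $|\zeta_0|^2$. So $\E e^{\theta'Y_S}\le b^{2|S|+1}$. If $\eta$ is small enough in terms of $T$, H\"older's inequality gives
\[
\E\exp\big(\theta Y_S+\theta\eta c'_T(\alpha T+\CN)\big)\le2b^{2|S|+1}.
\]
We now sum over all possible values of $S$ on $B^c$:
\[
\E_0\one_{B^c}\CE_T\le2\CE_0\,e^{-\theta\alpha\gamma T}\sum_{k\le\nu(T)}\binom Tk e^{\theta C_1(k+1)}b^{2k+1}.
\]
The sum does not involve $\eta$, and it is $e^{o(T)}$ because $\nu(T)=o(T)$. Choosing first $T$ and then $\eta$ proves \eqref{e:Bc}.

Now $T$ and $\eta$ are fixed. On $B$, Lemma \ref{l:detect} bounds $P_T$, so $\CE_T\le Ce^{\theta u_T}$. Let $L$ be a large constant. If $\det P_0>L$, then \eqref{e:bal} gives
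\[
\E_0\one_B\CE_T\le Cb^Te^{\theta u_0}\le Cb^TL^{-\theta\alpha}\CE_0\le\tfrac14\CE_0 .
\]
If $\det P_0\le L$, then $|e_0^+|^2\le Lu_0^+$. Use \eqref{e:shift} with $1+\tau=\theta'/\theta$ and with $t>0$ so small that $C_\tau tL\le\frac12$, and then use \eqref{e:bal} for the remaining steps. This gives $\theta u_T\le\theta(1-t/2)u_0+\theta'\CN$. Hence
\[
\E_0\one_B\CE_T\le Cb^Te^{\theta(1-t/2)u_0}\le\tfrac14\CE_0+C,
\]
and \eqref{e:drift} follows.

Finally, $\E_n\CE_{n+1}\le C\CE_n$ by \eqref{e:F}, and $\E\CE_0<\infty$ because $u_0$ has the $\chi^2_d$ law. Thus $\sup_n\E\CE_n<\infty$. For $p\le2\theta\alpha$ we have $|e_n|^p\le(u_n\det P_n)^{p/2}\le C\CE_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:std}]
Again start from an arbitrary state at time $0$. Put
\[
\CN=\sum_{n<d}N_n,\qquad \CD=\sum_{n<d}D_n,\qquad r=1+u_0+\CN .
\]
Identity \eqref{e:sq1} with unit weight and $x=U_n$ shows that $s_n\le u_n+|\xi_n|^2$. By \eqref{e:bal}, we therefore have $\omega_n\ge c_0/r$ for all $n<d$. Lemma \ref{l:detect} gives
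\begin{equation}\label{e:r}
\|P_d\|\le Cr,\qquad |e_{d-1}^+|^2\le Cr(1+\CD).
\end{equation}
Also $u_{d-1}^+\le r-1-|\zeta_{d-1}|^2-\CD$, by \eqref{e:bal} and \eqref{e:shift}. Fix a large $L$, and apply \eqref{e:shift} with $\tau=\frac12$ and $t=L/r$. Once $u_0$ is large in terms of $L$, we have $t\le\frac12$ and
\begin{align*}
u_d&\le(1-t)(r-1)-\tfrac12\CD+|\zeta_{d-1}|^2+CL^2(1+\CD)/r\\
&\le u_0+2\CN-\tfrac12(L-1).
\end{align*}
For the remaining bounded range of $u_0$, use $u_d\le u_0+\CN$. Taking $\theta$ small and then $L$ large, we find
\[
\E_0e^{\theta u_d}\le\tfrac12e^{\theta u_0}+C .
\]
With \eqref{e:bal}, this gives $\sup_n\E e^{\theta u_n}<\infty$. The first bound in \eqref{e:r} then gives a uniform exponential moment for $\|P_n\|$. We conclude using $2|e_n|\le u_n+\|P_n\|$.
\end{proof}

\begin{rem}
Theorem \ref{t:std} also holds for the diffusion score matching filter of \cite{RR26}. In our coordinates, that filter uses the precision $2k_nI$, with $k_n=(1+s_n/c)^{-1}$. It also shifts $Z_n$ by $b_n=(2k_n/c)(I+HP_nH^T)^{-1}\eps_n$, and $|b_n|\le c^{-1/2}$. After multiplying $H$ and the data by $\sqrt2$, it becomes \eqref{e:filter} with weight $k_n$ and observation noise $\sqrt2(\xi_n+b_n)$. The proof above used only that $1/\omega_n\le Cr$ and that $\CN$ has a uniform conditional exponential moment. Both facts persist.
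\end{rem}

\section{Geometric ergodicity}\label{s:ergo}

With raw weights, $X_n=(e_n,P_n)$ is a Markov chain on $\CX$. Parts of $P_n$ may evolve deterministically, so the full chain need not converge in total variation. The error component does.

\begin{thm}\label{t:ergo}
For raw weights satisfying the hypotheses of Theorem \ref{t:raw}, the chain has a unique invariant probability measure $\pi$ on $\CX$, and $\pi(\CE)<\infty$. There is $\gamma\in(0,1)$ such that the chain started at any $x\in\CX$ can be coupled to a stationary copy $(e_n',P_n')$ with
\[
\Prob(e_n\ne e_n')+\E\min\{1,\|P_n-P_n'\|\}\le C\CE(x)\gamma^n .
\]
\end{thm}

\subsection{A coupling}

Run two copies with the same $\xi_n$. Given $\xi_n$, the next errors are Gaussian with identity covariance, and we couple them maximally. Let $W_n=\CE(X_n)+\CE(X_n')$. By \eqref{e:drift}, $\E W_T\le W_0/2+K$ for some constant $K$. Define
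\[
r_n=\inf\{t\ge0:\ P_n\preceq(1+t)P'_n,\ P_n'\preceq(1+t)P_n\},\qquad L_n=\max\{\|P_n\|,\|P_n'\|\}.
\]
If $e_n=e_n'$, both copies use the same weight. Then $P_n^+\preceq(1+r_n)P_n'^+$, and hence $P_{n+1}\preceq(1+r_n)P'_{n+1}-r_nI$. The same holds with the copies exchanged, so
\begin{equation}\label{e:ric}
r_{n+1}\le(1-1/L_{n+1})\,r_n .
\end{equation}
This is a form of the Riccati contraction of \cite{Bou93}. In the same situation, the conditional probability that $e_{n+1}\neq e'_{n+1}$ is at most $|A(K_n-K_n')\eps_n|\le Cr_nL_n|\eps_n|$.

For $n\le T$ we have $L_n\le CL_0$ and $\E|\eps_n|\le C(L_0(1+u_0))^{1/2}$. Put $a=\min\{1,\theta\alpha/2\}$. If $e_0=e_0'$, it follows that
\begin{equation}\label{e:sep}
\Prob(e_n\ne e_n'\text{ for some }n\le T)\le\min\{1,Cr_0L_0^{3/2}(1+u_0)^{1/2}\}\le Cr_0^aW_0 .
\end{equation}

\subsection{Contraction of the coupling}

\begin{proof}[Proof of Theorem \ref{t:ergo}]
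For constants $\beta$ and $N\ge1/\beta$ chosen below, set
\[
\Delta_n=\min\{1,Nr_n^a(1+\beta W_n)\}\quad\text{if }e_n=e_n',\qquad \Delta_n=1\quad\text{otherwise}.
\]
Then $\Delta_n$ dominates both $\one\{e_n\ne e_n'\}$ and $\min\{1,\|P_n-P_n'\|\}$.

Suppose first that $\Delta_0<1$. While the errors agree, $r_n$ does not increase. If $W_0>4K$, then $\E(1+\beta W_T)\le1+\frac34\beta W_0$. If $W_0\le4K$, then $\E(1+\beta W_T)\le1+3\beta K$, and \eqref{e:ric} gives $r_1\le(1-\mu)r_0$ for a fixed $\mu>0$. Choose $\beta$ so that $(1-\mu)^a(1+3\beta K)<1$. In both cases, the event that the errors agree up to time $T$ contributes at most $(1-2c)\Delta_0$ to $\E\Delta_T$, where $c>0$ is independent of $N$. By \eqref{e:sep}, the complementary event contributes at most $C\Delta_0/(N\beta)\le c\Delta_0$ for large $N$. Thus $\E\Delta_T\le(1-c)\Delta_0$. Since $\Delta_n\le1$, iteration gives
\begin{equation}\label{e:con}
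\E\Delta_{kT}\le(1-c)\Delta_0\qquad\text{for all }k\ge1,\text{ whenever }\Delta_0<1 .
\end{equation}

Suppose next that $W_0\le8K$. Fix $\ell$ with $\Prob(|\xi_0|\le\ell)>0$. Consider the event that $|\xi_{n-1}|\le\ell$, $e_n=e_n'$ and $|e_n|\le1$ for all $1\le n\le kT$. Along this event the innovations are bounded, so the weights are bounded below. By Lemma \ref{l:detect}, $L_n$ is then bounded independently of $k$, and so are $W_n$ and $r_1$. At each step the two Gaussian laws have bounded means, so they overlap on the unit ball. The event therefore has probability at least some $2\delta_k>0$. By \eqref{e:ric}, we can fix $k$ so that $\Delta_{kT}\le\frac12$ on it. Hence
\begin{equation}\label{e:small}
\E\Delta_{kT}\le1-\delta_k\qquad\text{whenever }W_0\le8K .
\end{equation}

As in \cite{HMS11}, we combine these bounds through $V_n=(\Delta_n(1+\beta'W_n))^{1/2}$. By the Cauchy--Schwarz inequality,
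\[
(\E V_{kT})^2\le\E\Delta_{kT}\,\big(1+\beta'W_0/2+2\beta'K\big).
\]
For small $\beta'$, the right side is at most $(1-c')V_0^2$ for some $c'>0$. This follows from \eqref{e:con} if $\Delta_0<1$, from \eqref{e:small} if $\Delta_0=1$ and $W_0\le8K$, and from the second factor if $\Delta_0=1$ and $W_0>8K$. Iterating, and using $\E_nW_{n+1}\le CW_n$ for the leftover steps, we get $\E\Delta_n\le\E V_n\le CW_0\gamma^n$.

It remains to construct $\pi$. The law of $\eps_0=He_0+\xi_0$ is continuous in $e_0$ in total variation. For fixed $(\eps_0,\zeta_0)$, the next state is continuous in $X_0$. So the chain is Feller. The Krylov--Bogoliubov argument and \eqref{e:drift} give an invariant $\pi$ with $\pi(\CE)<\infty$. The coupling bound gives uniqueness, and taking $X_0'\sim\pi$ gives the stated estimate.
\end{proof}

\section{Filter divergence}\label{s:div}

\subsection{Blow-up of moments}\label{s:crit}

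The next result limits the ability of a filter to recover in terms of its dissipation alone.

\begin{thm}\label{t:blow}
Suppose that $\rho>1$ and that $D_n\le\bar\kappa$ for a constant $\bar\kappa$.
\begin{enumerate}[(i)]
\item $\E|e_n|^p\to\infty$ for every $p>\bar\kappa/(2\log\rho)$.
\item Suppose also that $A$ is aperiodic, and that there is $\kappa\ge0$ with the following property: for each $\delta>0$ there is $\eta\in(0,1]$ such that $D_n\le\kappa+\delta$ whenever $\omega_n<\eta$. Then $\E|e_n|^p\to\infty$ for every $p>\kappa/(2\log\rho)$.
\end{enumerate}
\end{thm}

\begin{rem}
A validation gate has $D_n\le\gamma^2$ when it accepts and $D_n=0$ when it rejects. So on an aperiodic unstable signal, a gate of any width makes every moment of the error blow up.
\end{rem}

\begin{proof}
Choose $\ell\in\mathbb C^d$ with $A^T\ell=\lambda\ell$, $|\lambda|=\rho$ and $\operatorname{Re}\ell\ne0$, and set $\ell_n=\operatorname{Re}(\lambda^{-n}\ell)$. Then $A^T\ell_{n+1}=\ell_n$ and $|\ell_n|\le C\rho^{-n}$. With $g_n=\ell_n^TK_nHP_n\ell_n\ge0$, the filter equations give
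\begin{gather*}
\ell_{n+1}^Te_{n+1}=\ell_n^Te_n-\ell_n^TK_n\eps_n+\ell_{n+1}^T\zeta_n,\\
\ell_{n+1}^TP_{n+1}\ell_{n+1}=\ell_n^TP_n\ell_n-g_n+|\ell_{n+1}|^2 .
\end{gather*}
Summing the second identity shows that
\[
\sum_ng_n\le v^2:=\ell_0^TP_0\ell_0+\sum_{n\ge1}|\ell_n|^2 .
\]
The Cauchy--Schwarz inequality for the matrix $\omega_n(I+\omega_nHP_nH^T)^{-1}$ gives $|\ell_n^TK_n\eps_n|^2\le g_nD_n$. Therefore
\begin{equation}\label{e:lock}
\ell_k^Te_k\ge Y_k-v\Big(\sum_{j<k}D_j\Big)^{1/2},\qquad Y_k=\ell_0^Te_0+\sum_{j<k}\ell_{j+1}^T\zeta_j .
\end{equation}
The variables $Y_k$ converge to some $Y\sim N(0,v^2)$.

Fix $\kappa'>\bar\kappa$ in case (i), or $\kappa'>\kappa$ in case (ii). Let $B_n$ be the event that
\[
Y\ge v\sqrt{\kappa'n}+2,\qquad |Y-Y_k|\le1\ \text{ for all }k\ge\sqrt n,\qquad u_0+\sum_{j<n}N_j\le n^2 .
\]
The last two conditions fail with superexponentially small probability, so $\Prob(B_n)=e^{-\kappa'n/2+o(n)}$. On $B_n$, the bound \eqref{e:lock} shows that
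\begin{equation}\label{e:grow}
|e_k|\ge c\rho^k\qquad\text{if }k\ge\sqrt n\ \text{ and }\ \sum_{j<k}D_j\le\kappa'n .
\end{equation}
It suffices to show that $\sum_{j<n}D_j\le\kappa'n$ on $B_n$ for large $n$. Indeed, this gives $\E|e_n|^p\ge\exp(n(p\log\rho-\kappa'/2)+o(n))$. In case (i) the required bound is immediate.

In case (ii), choose $\delta>0$ with $\kappa+\delta+\bar\kappa\delta<\kappa'$. Take the corresponding $\eta$, and take $T$ with $\nu(T)\le\delta T$. Suppose that $k\le n$ is the first time at which $\sum_{j<k}D_j>\kappa'n$. For $\sqrt n\le l<k$ and large $n$, the bounds \eqref{e:grow} and \eqref{e:bal} give
\[
\|P_l\|\ge|e_l|^2/u_l\ge c\rho^{2\sqrt n}/n^2>C_T/\eta .
\]
By Lemma \ref{l:detect}, each block $[l-T,l)$ then contains at most $\delta T$ times with $\omega_j\ge\eta$. Such blocks, with $l$ a multiple of $T$, cover all but at most $\sqrt n+2T$ of the times before $k$. Hence
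\[
\sum_{j<k}D_j\le(\kappa+\delta)n+\bar\kappa(\delta n+\sqrt n+2T)<\kappa'n
\]
for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $0<\kappa'<\kappa$, monotonicity gives $w(s)\ge\min\{\eta_0,\kappa'/s\}$ for some $\eta_0>0$. When $\kappa=\infty$, Theorem \ref{t:raw}(a) applies with arbitrary $\alpha$, so $p_*=\infty$. When $A$ is aperiodic and $\kappa>0$, Theorem \ref{t:raw}(b) gives $p_*\ge\kappa\varphi(\Lambda)/\sigma^2$. This proves (iii) and the lower bound in (ii).

Now let $\kappa<\infty$. Then $D_n\le\omega_n|\eps_n|^2\le\sup_ss\,w(s)<\infty$, so Theorem \ref{t:blow}(i) completes (i). Given $\delta>0$, choose $s_0\ge\delta$ with $s\,w(s)\le\kappa+\delta$ for $s\ge s_0$. If $\omega_n<\delta/s_0$, then $\omega_n|\eps_n|^2\le\kappa+\delta$, whether or not $|\eps_n|^2\geq s_0$. Theorem \ref{t:blow}(ii) gives the upper bound in (ii).
\end{proof}

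\subsection{Almost sure divergence}

For the last three weights in Table \ref{t:w}, the failure occurs on almost every trajectory.

\begin{thm}\label{t:as}
Suppose that $\rho>1$, and that the weights are raw with $w(s)\le Cs^{-a}$ for some $a>3/2$. Then from every initial state, $|e_n|+\|P_n\|\to\infty$ almost surely. Moreover, the event $E=\{\liminf_n|e_n|^{1/n}\ge\rho\}$ has positive probability.
\end{thm}

\begin{proof}
We show that $\Prob(E)$ is bounded below uniformly over any compact set of initial states. Let $\Prob^\circ$ be the law under which $e_{n+1}=Ae_n+\zeta_n$, while $\eps_n,\omega_n,P_n,K_n$ are computed from the errors and $\xi_n$ as before. Put $h_n=AK_n\eps_n$. The true law of $(e_k,\xi_k)_{k\le n}$ has density
\[
M_n=\exp\Big(-\sum_{k<n}\big(h_k^T\zeta_k+\tfrac12|h_k|^2\big)\Big)
\]
with respect to $\Prob^\circ$.

Detectability, applied to an eigenvector for an eigenvalue of modulus $\rho$, gives $\|HA^{n-1}\|\ge c\rho^n$. Under $\Prob^\circ$, the innovation $\eps_n$ is $HA^{n-1}\zeta_0$ plus an independent variable. Hence $\Prob^\circ(|\eps_n|<\rho^n/n^2)\le C/n^2$. So for some fixed $n_0$, the event
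\[
B=\{|\eps_n|\ge\rho^n/n^2\text{ and }|\xi_n|\le n\text{ for all }n\ge n_0\}
\]
has $\Prob^\circ(B)\ge3/4$. Note that $B\subset E$.

On the compact set of initial states, $\|P_n\|\le C(n+1)^{2d}\rho^{2n}$. Also $|h_n|\le C\|P_n\|\omega_n|\eps_n|$. On $B$ this is at most $Cn^C\rho^{(3-2a)n}$ for $n\ge n_0$. The earlier terms are bounded because $\sqrt s\,w(s)$ is bounded. Thus $\sum|h_n|^2\le L$ on $B$, for a constant $L$.

Stop the martingale $\sum h_k^T\zeta_k$ just before $\sum|h_k|^2$ would exceed $L$, and apply Kolmogorov's maximal inequality. This gives
\[
\Prob^\circ\big(B\cap\{\inf_nM_n\ge e^{-L/2-2\sqrt L}\}\big)\ge\tfrac12 .
\]
Since $B$ is a decreasing intersection of events with finite time horizons, it follows that $\Prob(B)\ge\frac12e^{-L/2-2\sqrt L}$.

The event $E$ is shift invariant. By L\'evy's zero-one law, its probability from the initial state $X_n$ tends to $\one_E$. So on $E^c$ the chain almost surely visits each compact set only finitely often, while on $E$ we have $|e_n|\to\infty$.
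\end{proof}

\subsection{The three-sigma gate}

A gate can fail without any exponential instability. Consider the constant velocity model in its natural coordinates,
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad H=(1\ \ 0),\qquad \zeta_n\sim N(0,Q),\qquad \xi_n\sim N(0,1).
\]
Here $Q\succ0$ is arbitrary, and it replaces $I$ in the forecast step of \eqref{e:filter}. The filter is correctly specified and there are no outliers.

\begin{prop}\label{p:gate}
With a validation gate of width $\gamma\le3$, we have $\E|He_n|^2\ge c\,n^{1/5}$ for large $n$.
\end{prop}

\begin{proof}
Let $v^2=Q_{22}$, and write the velocity noise as $v(B_{k+1}-B_k)$ for a Brownian motion $B$. As long as all earlier observations have been rejected, the position error equals
\[
y_k=v\sum_{j<k}B_j+bB_k+R_k .
\]
Here $b$ is a constant, and $(R_k)$ is independent of $B$ and is almost surely $O(k)$. In the same situation $P_k$ is deterministic, and the half-width of the gate is
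\[
\gamma(1+HP_kH^T)^{1/2}\le(\sqrt3+o(1))\,vk^{3/2}.
\]

By Lemma \ref{l:bm}, with probability at least $cn^{-2.8}$ we have $2.7\sqrt t<B_t<4.9\sqrt t$ on $[1,n]$. In that case $v\sum_{j<k}B_j+bB_k\ge(1.8-o(1))vk^{3/2}$ for $k\le n$. Fix $k_0$ large. With probability at least $\frac12$, independently of $B$, we have $|R_k|+|\xi_k|\le0.01\,vk^{3/2}$ for all $k\ge k_0$.

Conditionally on all other variables, the first $k_0$ values $y_k+\xi_k$ fall outside their gates with probability bounded below. This is because a shift never increases the Gaussian mass of a symmetric interval. Since $1.79>\sqrt3$, on the intersection of these three events every observation before time $n$ is rejected and $He_n\ge vn^{3/2}$. Hence $\E|He_n|^2\ge cn^{3-2.8}$.
\end{proof}

\section{Conclusion and Discussion}\label{s:conc}

We have shown that bounded influence of a single observation does not ensure that a robust Kalman filter can track its signal. For raw weights and an unstable signal, all error moments are bounded precisely when $s\,w(s)\to\infty$. Student-$t$ weights sit at the boundary and have a finite critical moment. Correntropy and threshold weights diverge almost surely.

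The results also give an inexpensive remedy. Keep the validation gate, but give each rejected observation the weight $c_0/(1+s_n)$ in place of zero. Accepted observations are treated as before, and the correction $K_n\eps_n$ still tends to zero as an outlier tends to infinity. By Theorem \ref{t:std}, the modified filter has exponential error tails on every detectable system, however small $c_0>0$ is.

We have not determined the exact value of $p_*$ when the two bounds in Theorem \ref{t:main}(ii) differ. Small values of $\kappa>0$ on systems that are not aperiodic are not covered by our stability theorem, and neither is observation noise with polynomial tails.

\appendix
\section{Elementary claims}

\begin{lem}\label{l:gamma}
$\det\Gamma_m\le C(m+1)^{2d^2}\Lambda^{2m}$.
\end{lem}

\begin{proof}
Let $V^{-1}AV$ be in Jordan form. The $i$-th diagonal entry of $V^{-1}\Gamma_m(V^{-1})^*$ is at most $C(m+1)^{2d}\max\{1,|\lambda_i|\}^{2m}$. Apply Hadamard's inequality.
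\end{proof}

\begin{lem}\label{l:aper}
If $A$ is aperiodic, then $\nu(T)=o(T)$.
\end{lem}

\begin{proof}
Let $r\ge1$. The distinct eigenvalues of $A$ on $E^u$ are nonzero and have distinct $r$-th powers. So every eigenvector of $A^r$ in the complexification of $E^u$ is an eigenvector of $A$. By the Hautus test, $(A^r,H)$ is observable on $E^u$. Since $A$ is invertible there, every arithmetic progression of length $d$ is detecting. Szemer\'edi's theorem \cite{Sze75} states that a subset of $\{0,\dots,T-1\}$ containing no such progression has size $o(T)$.
\end{proof}

\begin{lem}\label{l:bm}
For a standard Brownian motion,
\[
\Prob\big(2.7\sqrt t<B_t<4.9\sqrt t\text{ for all }t\in[1,n]\big)\ge cn^{-2.8}.
\]
\end{lem}

\begin{proof}
As in \cite{Bre67}, consider the stationary Ornstein--Uhlenbeck process $e^{-\tau/2}B_{e^\tau}$. By the spectral expansion, it stays in $(2.7,4.9)$ up to time $\log n$ with probability at least $cn^{-\mu}$. Here $\mu$ is the lowest Dirichlet eigenvalue of $\frac12(-\partial_x^2+x^2/4-\frac12)$ on that interval. The test function $\cos(\pi(x-3.8)/2.2)$ gives
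\[
\mu\le\frac12\Big(\frac{\pi^2}{2.2^2}+\frac{3.8^2+1.1^2}{4}-\frac12\Big)<2.8 . \qedhere
\]
\end{proof}

\end{document}
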